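\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{The Optimal Length of the Single-Letter Formula for the Exact PPT Entanglement Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
For a quantum state on $\mathbb{C}^{d_A}\otimes\mathbb{C}^{d_B}$, the \emph{exact PPT entanglement cost} is the number of ebits per copy needed to prepare it without error by operations with positive partial transpose (PPT). Lami, Mele and Regula expressed this cost as the limit of a hierarchy of semidefinite programs, with an error that decays exponentially at a rate depending only on $d=\min(d_A,d_B)$. Mele, Sen and Lami recently proved that the hierarchy terminates by level $\lfloor d_Ad_B/2\rfloor$, which gives a single-letter formula. In this paper, that level is shown to be optimal up to a constant factor: once $d$ exceeds an absolute constant, the worst-case termination level is $\Theta(d_Ad_B)$. In particular, it cannot be bounded in terms of $d$ alone, and the convergence for fixed large $d$ is no faster than exponential. The states are built from fermionic creation operators. A second family, built from anticommuting unitary matrices, is solved in closed form at every level. It shows that $\Omega(\sqrt d)$ levels are needed even to approximate the cost within a constant number of ebits. Finally, the cost is shown to be at most the average of $\log d$ and the logarithmic negativity, and this bound is attained to within one ebit.
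\end{abstract}

\hrule

\section{Introduction and Background}

PPT operations \cite{Rains} are a tractable relaxation of local operations and classical communication. The cost of preparing a state exactly with them was first studied by Audenaert, Plenio and Eisert \cite{APE}. They showed that it is at least the logarithmic negativity \cite{VW}, with equality for a large class of states. Wang and Wilde \cite{WW} identified the cost with the regularization of a semidefinite program (SDP), the $\kappa$-entanglement. That program turned out not to be additive \cite{LMR}, so the regularization could not simply be dropped.

Lami, Mele and Regula \cite{LMR} got around this with two hierarchies of SDPs, $\chi_p$ and $\kappa_q$, which approach the cost from below and from above (see Section \ref{sec2} for the definitions). They proved that the error of the lower hierarchy decays like $(1-2/d)^p$, where $d$ is the smaller local dimension. They also showed that level $1$ is exact when $d=2$, however large the other system is, and asked whether the hierarchy always terminates. Brinster et al.\ \cite{BKKBW} showed that no single level is exact in all dimensions. Song, Zong and Yang \cite{SZY} showed that level $2$ suffices for two qutrits. Mele, Sen and Lami \cite{MSL} proved termination in general, at level at most $\lfloor d_Ad_B/2\rfloor$.

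The termination level is the length of the resulting formula for the cost, so it is natural to ask for its true order. The convergence rate, the qubit case and the qutrit case all leave room for a level much smaller than $d_Ad_B/2$, perhaps one that depends on $d$ only. We are not aware of an earlier lower bound of order $d_Ad_B$. We prove the following.

\begin{enumerate}
\item The worst-case termination level of both hierarchies is $\Theta(d_Ad_B)$ once both dimensions exceed an absolute constant (Theorem \ref{thm_main}). The lower bound already holds with $d_A=3003$ fixed and $d_B\to\infty$. For this $d_A$, the worst-case error at level $p$ is $e^{-\Theta(p)}$.
\item For an explicit state $\rho_d$ of smaller local dimension $d$, we have $\chi_p(\rho_d)=\sin((2p+3)\theta)/\sin\theta$ until the hierarchy terminates, where $\sin\theta=1/\sqrt d$ (Theorem \ref{thm_cl}). Every fixed level of either hierarchy misses the cost of $\rho_d$ by at least $\frac12\log d-O(1)$ ebits.
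\item The cost never exceeds the average of $\log d$ and the logarithmic negativity (Theorem \ref{thm_ub}). So, for the lower hierarchy, the gap in 2) is the largest possible up to an additive constant.
\end{enumerate}

Section \ref{sec2} contains the definitions and the known results that we use, and Section \ref{sec3} gives criteria for optimality. The main construction is in Section \ref{sec4}. Section \ref{sec5} treats approximation of the cost, and Section \ref{sec6} lists what remains open.

{\it Notations:} Logarithms are to base $2$. For Hermitian matrices, $X\le Y$ means that $Y-X$ is positive semidefinite, and $|X|=\sqrt{X^2}$. The trace norm and the Frobenius norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. For a projector $\Pi$, we put $\Pi^\perp=I-\Pi$. The partial transpose of $X$ on the system $A$ is $X^\Gamma$. It preserves $\tr X$ and $\tr(XY)$. We write $X^{(k)}$ for $X$ if $k$ is even and for $X^\Gamma$ if $k$ is odd. An operator $X$ is PPT if $X\ge0$ and $X^\Gamma\ge0$. For indices, $i\equiv j$ means that $i$ and $j$ have the same parity.

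\section{System Model}\label{sec2}

Let $\rho$ be a state on $A\otimes B$, where $A$ and $B$ have finite dimensions $d_A$ and $d_B$, and let $d=\min(d_A,d_B)$.

\begin{definition}({\it Exact PPT entanglement cost})
A bipartite channel $\mathcal N$ is PPT if $\Gamma\circ\mathcal N\circ\Gamma$ is also a channel. The cost $\E(\rho)$ is the infimum of the rates $R$ such that, for all large $n$, some PPT channel maps $\lfloor Rn\rfloor$ ebits exactly to $\rho^{\otimes n}$. We put $\chi(\rho)=2^{\E(\rho)}$.
\end{definition}

\begin{definition}({\it Chain})
Write $X\prec S$ if $-S\le X^\Gamma\le S$. A chain of length $p$ is a sequence of Hermitian operators $S_{-1}\prec S_0\prec\cdots\prec S_p$. Its \emph{increments} and \emph{midpoints} are
\[
D_j=S_j-S_{j-1}^\Gamma,\qquad C_j=\tfrac12\left(S_j+S_{j-1}^\Gamma\right),\qquad 0\le j\le p.
\]
\end{definition}

A sequence is a chain if and only if all its increments and midpoints are positive semidefinite. In that case $S_j\ge0$ and $\tr S_j=\tr S_{j-1}+\tr D_j$ for $j\ge0$.

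\begin{definition}({\it The two hierarchies} \cite{LMR})
For $p\ge0$ and $q\ge1$,
\begin{align*}
\chi_p(\rho)&=\min\{\tr S_p:\ \rho\prec S_0\prec\cdots\prec S_p\},\\
\kappa_q(\rho)&=\min\{\tr S_{q-1}:\ \rho\prec S_0\prec\cdots\prec S_{q-1},\ S_{q-1}^\Gamma\ge0\}.
\end{align*}
The logarithmic negativity is $\E_N(\rho)=\log\chi_0(\rho)=\log\|\rho^\Gamma\|_1$.
\end{definition}

These quantities do not depend on which system is transposed. They are also unchanged if $A$ and $B$ are embedded in larger spaces, because a chain can be padded with zeros or compressed to a product subspace. We extend them, and $\chi$, to unnormalized $\rho\ge0$ by homogeneity.

\begin{definition}({\it Termination level})
$\ell(d_A,d_B)$ is the least $p$ such that $\chi_p(\rho)=\chi(\rho)$ for every state $\rho$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$.
\end{definition}

We use the following known results.

\begin{theorem}\label{thm_known}
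\begin{enumerate}
\item \cite{LMR} The sequence $\chi_p(\rho)$ is nondecreasing, and $\chi_p(\rho)\le\chi(\rho)\le\kappa_q(\rho)$ for all $p,q$. The cost $\E$ is additive on tensor products. For $d\ge2$ and $p\ge1$,
\begin{equation}\label{rate}
\E(\rho)-\log\chi_p(\rho)\le-\log\left(1-(1-2/d)^p\right).
\end{equation}
\item \cite{MSL} $\ell(d_A,d_B)\le\lfloor d_Ad_B/2\rfloor$.
\end{enumerate}
\end{theorem}

If $\chi_p(\rho)=\chi_{p+1}(\rho)$, an optimal chain of length $p+1$ has $D_{p+1}=0$. Then $S_p$ is PPT, and $\kappa_{p+1}(\rho)=\chi_p(\rho)$. So the upper hierarchy terminates by level $\lfloor d_Ad_B/2\rfloor+1$.

\section{Relationship between Primal and Dual Chains}\label{sec3}

We call a chain \emph{primal} if it starts at $\rho$, and \emph{dual} if it ends at $I$. The following lemma is weak duality for the SDP of \cite{LMR}, written with an explicit remainder.

\begin{lemma}\label{lem_dual}
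Let $\rho\prec S_0\prec\cdots\prec S_p$ have increments $D_j$ and midpoints $C_j$. Let $Z_{-1}\prec Z_0\prec\cdots\prec Z_p=I$ have increments $W_j$ and midpoints $M_j$. Then
\begin{equation}\label{gap}
\tr S_p-\tr(\rho Z_{-1})=\sum_{j=0}^p\big(\tr(D_jM_j)+\tr(C_jW_j)\big)\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
We have $S_j=C_j+D_j/2$ and $S_{j-1}^\Gamma=C_j-D_j/2$, and likewise for the dual chain. Hence
\[
\tr(S_jZ_j)-\tr(S_{j-1}Z_{j-1})=\tr(D_jM_j)+\tr(C_jW_j).
\]
Sum over $j$. Every term is the trace of a product of two positive semidefinite operators.
\end{proof}

To determine the cost, it is therefore enough to find two chains that meet the following criteria.
\begin{enumerate}
\item {\it Complementarity}: $\tr(D_jM_j)=\tr(C_jW_j)=0$ for $0\le j\le p$.
\item {\it Termination}: $S_p$ is PPT.
\end{enumerate}
The first criterion gives $\chi_p(\rho)=\tr S_p$. By \eqref{gap}, it also forces every other optimal primal chain of length $p$ to be complementary to the same dual chain. The second criterion gives $\kappa_{p+1}(\rho)\le\tr S_p$, so that $\chi(\rho)=\tr S_p$. In the next section, both criteria are met by chains with a number of nonzero increments proportional to the total dimension.

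\section{Construction of States with Termination Level $\Omega(d_Ad_B)$}\label{sec4}

\begin{theorem}\label{thm_main}
There is an absolute constant $\nu>0$ with the following property. Let $m\ge1$, let $n$ be a positive multiple of $3$, and put $L=mn-1$. There is a state $\rho$ on $\mathbb C^{3003m}\otimes\mathbb C^{500500n}$ such that
\begin{align}
\E(\rho)-\log\chi_p(\rho)&\ge\nu^{p+1} &&\text{for } 0\le p\le L-2,\label{main1}\\
\kappa_q(\rho)&>\chi(\rho) &&\text{for } 1\le q\le L-1.\label{main2}
\end{align}
Consequently, for all $d_A$ and $d_B$,
\begin{equation}\label{main3}
3\left\lfloor\frac{d_A}{3003}\right\rfloor\left\lfloor\frac{d_B}{1501500}\right\rfloor-2\ \le\ \ell(d_A,d_B)\ \le\ \left\lfloor\frac{d_Ad_B}{2}\right\rfloor .
\end{equation}
\end{theorem}

The construction places copies of one fixed system along a path that visits a constant fraction of a grid. The $j$th increment is supported on the $j$th and $(j+1)$th copies. It removes a negative eigenvalue there, and its partial transpose creates a smaller one a step further along the path. Most of the work is in showing, through a dual chain, that these repairs cannot be made in parallel at the same cost.

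\subsection{The building block}

Let $c_1,\dots,c_r$ be the fermionic annihilation operators on the exterior algebra $\bigoplus_k\Lambda^k\mathbb C^r$ \cite{JW}, so that $c_ic_j^\dagger+c_j^\dagger c_i=\delta_{ij}I$. On $\mathbb C^r\otimes\Lambda^2\mathbb C^r$, define
\[
N=\sum_{i,j}\kb ij\otimes c_ic_j^\dagger,\qquad X=\sum_{i,j}\kb ij\otimes c_i^\dagger c_j .
\]

\begin{lemma}\label{lem_block}
The operators $N/3$ and $X/(r-1)$ are nonzero projectors, and $N+X^\Gamma=I$.
\end{lemma}
\begin{proof}
The map $T=\sum_j\langle j|\otimes c_j^\dagger$ takes $\mathbb C^r\otimes\Lambda^2\mathbb C^r$ to $\Lambda^3\mathbb C^r$. It satisfies $T^\dagger T=N$ and $TT^\dagger=\sum_jc_j^\dagger c_j=3I$. The map $T'=\sum_j\langle j|\otimes c_j$ takes the same space to $\Lambda^1\mathbb C^r$. It satisfies $T'^\dagger T'=X$ and $T'T'^\dagger=\sum_jc_jc_j^\dagger=(r-1)I$. The $(i,j)$ block of $N+X^\Gamma$ is $c_ic_j^\dagger+c_j^\dagger c_i=\delta_{ij}I$.
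\end{proof}

For the rest of this section, $r=1001$, so that $\dim\Lambda^2\mathbb C^r=500500$. For even $j$, put $\Pi_j=N/3$ and $\lambda_j=3$. For odd $j$, put $\Pi_j=X/1000$ and $\lambda_j=1000$. Lemma \ref{lem_block} gives, for every integer $j$,
\begin{equation}\label{pt}
\Pi_j^\Gamma=-g_j\Pi_{j+1}+\frac1{\lambda_j}\Pi_{j+1}^\perp,\qquad g_j\triangleq\frac{\lambda_{j+1}-1}{\lambda_j}.
\end{equation}
In particular,
\begin{equation}\label{perp}
(\Pi_j^\perp)^\Gamma=(1+g_j)\Pi_{j+1}+\left(1-\frac1{\lambda_j}\right)\Pi_{j+1}^\perp\ \ge\ \frac23I .
\end{equation}

Put $a_j=1.95$ for even $j$ and $a_j=1.1$ for odd $j$, and define
\[
\Lambda_j=1+g_{j+1}a_{j+1},\qquad b_j=(2-a_j)\Lambda_j .
\]
Table \ref{tab} lists the values.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$j$ & $\lambda_j$ & $g_j$ & $a_j$ & $\Lambda_j$ & $b_j$ & $g_{j-1}b_{j-1}$ & $\sqrt{a_jb_j}$\\ \hline
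even & $3$ & $333$ & $1.95$ & $1.0022$ & $0.05011$ & $1.17063$ & $<0.32$\\ \hline
odd & $1000$ & $0.002$ & $1.1$ & $650.35$ & $585.315$ & $16.68663$ & $<26$\\ \hline
\end{tabular}
\caption{Parameters of the construction. All the decimals are exact.}
\label{tab}
\end{table}

From the table, the following hold for both parities:
\begin{align}
a_j+\frac{b_j}{\Lambda_j}&=2,\label{n1}\\
\frac{a_j}{1+g_{j-1}b_{j-1}}+\frac{b_j}{\Lambda_j}&<1,\label{n2}\\
\max\left(a_j,\ b_j,\ \sqrt{a_jb_j}+\tfrac13\right)&<\lambda_j,\label{n3}\\
g_j\left(\sqrt{a_jb_j}-\tfrac13\right)&<1.\label{n4}
\end{align}
The left side of \eqref{n2} is less than $0.95$ for even $j$ and less than $0.97$ for odd $j$.

\subsection{Placement of the blocks}

Let $A=\mathbb C^r\otimes\mathbb C^{3m}$ and $B=\Lambda^2\mathbb C^r\otimes\mathbb C^n$. We order the factors of $A\otimes B$ as
\[
\left(\mathbb C^r\otimes\Lambda^2\mathbb C^r\right)\otimes\left(\mathbb C^{3m}\otimes\mathbb C^n\right),
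\]
and $\Gamma$ acts on both brackets. A basis vector $|\alpha,\beta\rangle$ of the second bracket, with $0\le\alpha<3m$ and $0\le\beta<n$, is called a \emph{cell}. For $0\le j\le L$, put
\[
\alpha_j=3\lfloor j/n\rfloor+(j\bmod3),\qquad\beta_j=j\bmod n .
\]
The \emph{path cells} are $|j\rangle=|\alpha_j,\beta_j\rangle$ for $0\le j\le L$. For $0\le j<L$, the \emph{side cells of link $j$} are $|j'\rangle=|\alpha_{j+1},\beta_j\rangle$ and $|j''\rangle=|\alpha_j,\beta_{j+1}\rangle$.

\begin{lemma}\label{lem_cells}
All these cells are distinct.
\end{lemma}
\begin{proof}
Since $3$ divides $n$, both $\alpha_j$ and $\beta_j$ are congruent to $j$ modulo $3$. So $\alpha-\beta$ is congruent to $0$, $1$ and $2$ for the cells $|j\rangle$, $|j'\rangle$ and $|j''\rangle$, respectively. For each of the three kinds, the pair $(\lfloor\alpha/3\rfloor,\beta)$ determines $j$.
\end{proof}

Put $E_j=\kb jj$. For $0\le j<L$, put
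\[
H_j=\kb j{j+1}+\kb{j+1}j,\qquad F_j=\kb{j'}{j'}+\kb{j''}{j''} .
\]
Then $E_j$ and $F_j$ are fixed by $\Gamma$, while
\begin{equation}\label{side}
H_j^\Gamma=\kb{j'}{j''}+\kb{j''}{j'},\qquad -F_j\le H_j^\Gamma\le F_j .
\end{equation}
Thus $\Gamma$ moves the coherence of a link off the path and onto its side cells. For $0\le j<L$, define the real vectors
\begin{align*}
\psi_j&=\sqrt{a_j}\,|j\rangle+\sqrt{b_j}\,|j+1\rangle,\\
e_j&=\sqrt{a_j}\,|j\rangle+\Lambda_j^{-1}\sqrt{b_j}\,|j+1\rangle,\\
f_j&=\sqrt{b_j}\,|j\rangle-\sqrt{a_j}\,|j+1\rangle .
\end{align*}
We have $f_j^T\psi_j=0$ and, by \eqref{n1}, $e_j^T\psi_j=2$. In particular, $e_j$ and $f_j$ are linearly independent.

By \eqref{pt}, every operator that occurs at step $j$ below has the form
\begin{equation}\label{form}
\Pi_j\otimes K+\Pi_j^\perp\otimes K'.
\end{equation}
The matrices $K$ and $K'$ are block diagonal, with the following blocks:
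\begin{itemize}
\item the pairs $\{|i\rangle,|i+1\rangle\}$ with $i\equiv j$ and $0\le i<L$;
\item the single cell $|0\rangle$ if $j$ is odd, and the single cell $|L\rangle$ if $L\equiv j$;
\item the two side cells of each link;
\item the unused cells.
\end{itemize}
Positivity can therefore be checked on matrices of size at most $2$.

\subsection{The dual chain}

Define
\[
W_j=\Pi_j\otimes\left(\psi_j\psi_j^T+\tfrac13F_j\right)\quad(0\le j<L),\qquad W_L=a_L\,\Pi_L\otimes E_L,
\]
and put $Z_j=I-\sum_{i=j+1}^LW_i^{(i-j)}$ for $-1\le j\le L$. Then $Z_L=I$ and $Z_j-Z_{j-1}^\Gamma=W_j\ge0$. The midpoints are
\[
M_j=I-\tfrac12W_j-\sum_{i=j+1}^LW_i^{(i-j)} .
\]

\begin{lemma}\label{lem_dualchain}
We have $M_j\ge0$ for $0\le j\le L$, so $(Z_j)$ is a dual chain. For $j<L$, the kernel of $M_j$ is exactly $\operatorname{range}(\Pi_j)\otimes e_j$.
\end{lemma}
\begin{proof}
Write $M_j$ in the form \eqref{form}. For $i\not\equiv j$, we have $W_i^\Gamma=(-g_i\Pi_j+\lambda_i^{-1}\Pi_j^\perp)\otimes J_i$, where $J_L=a_LE_L$ and
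\[
J_i=a_iE_i+b_iE_{i+1}+\sqrt{a_ib_i}\,H_i^\Gamma+\tfrac13F_i\qquad(i<L).
\]
Hence $K'=I-\sum_{i>j,\,i\not\equiv j}J_i/\lambda_i$. These $J_i$ have disjoint supports, so $K'$ is positive definite by \eqref{side} and \eqref{n3}.

Now consider $K$. It is the identity on the unused cells, on the path cells $|i\rangle$ with $i<j$, and on the side cells of the links $i<j$. On the side cells of a link $i\ge j$, it is at least $2/3$ if $i\equiv j$. If $i\not\equiv j$, it is at least $1+g_i(1/3-\sqrt{a_ib_i})$, which is positive by \eqref{n4}.

For the other blocks, recall that if $\Delta$ is positive definite and $t>0$, then $\Delta-t\psi\psi^T$ is positive definite when $t\psi^T\Delta^{-1}\psi<1$. When equality holds, it is positive semidefinite with kernel spanned by $\Delta^{-1}\psi$.
\begin{itemize}
\item If $j<L$, the block on $\{|j\rangle,|j+1\rangle\}$ is $\operatorname{diag}(1,\Lambda_j)-\frac12\psi_j\psi_j^T$. By \eqref{n1}, it is positive semidefinite with kernel spanned by $e_j$.
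\item If $j<i<L$ and $i\equiv j$, the block on $\{|i\rangle,|i+1\rangle\}$ is $\operatorname{diag}(1+g_{i-1}b_{i-1},\Lambda_i)-\psi_i\psi_i^T$. It is positive definite by \eqref{n2}.
\item If $L\equiv j$, the entry at $|L\rangle$ is $1+g_{L-1}b_{L-1}-a_L$ for $j<L$, which is positive by \eqref{n2}. For $j=L$ it is $1-a_L/2>0$.
\end{itemize}
This covers all the blocks.
\end{proof}

\subsection{The state and the primal chain}

Let $0<\varepsilon\le1/2$ be a constant, to be fixed below. Define
\[
D_{-1}=\varepsilon^{-1}\,\Pi_{-1}\otimes E_0,\qquad D_j=2\varepsilon^j\,\Pi_j\otimes e_je_j^T\quad(0\le j<L),\qquad D_L=0 .
\]
The operator $D_{-1}$ will be part of the state, and the others will be the increments. Introduce the positive numbers
\[
\xi_0=g_{-1},\qquad\xi_{j+1}=2g_jb_j/\Lambda_j^2,\qquad\eta_j=2g_ja_j\qquad(0\le j<L).
\]
By \eqref{pt}, on the path cells, the coefficient of $\Pi_{j+1}$ in $D_j^\Gamma$ is
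\begin{equation}\label{loss}
-\varepsilon^j\left(\eta_jE_j+\xi_{j+1}E_{j+1}\right)\quad(0\le j<L),\qquad-\varepsilon^{-1}\xi_0E_0\quad(j=-1).
\end{equation}
There, the coefficient of $\Pi_{j+1}^\perp$ is diagonal and nonnegative.

Choose $\varepsilon$ so small that $\varepsilon\eta_0\le1$ and
\begin{align}
f_jf_j^T+\xi_jE_j&\ge\varepsilon\,e_je_j^T&&(0\le j<L),\label{e1}\\
f_jf_j^T+e_je_j^T&\ge\varepsilon\,\eta_{j+1}E_{j+1}&&(0\le j<L-1).\label{e2}
\end{align}
Both left sides are positive definite on the span of $|j\rangle$ and $|j+1\rangle$. Only finitely many different $2\times2$ inequalities occur, because the parameters depend only on the parity of $j$ and on whether $j=0$. So $\varepsilon$ can be taken to be an absolute constant. Put
\[
P_j=\varepsilon^{j-1}\left(f_jf_j^T+\xi_jE_j\right)-\varepsilon^je_je_j^T\quad(0\le j<L),\qquad P_L=\varepsilon^{L-1}\xi_LE_L .
\]
By \eqref{e1}, every $P_j$ is positive semidefinite. Next, let $Q_j=(\Pi_{j+1}^\perp)^\Gamma/(1+g_{j+1})$. By \eqref{perp},
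\begin{equation}\label{Q}
Q_j=\Pi_j+\frac{1-1/\lambda_{j+1}}{1+g_{j+1}}\,\Pi_j^\perp,\qquad Q_j^\Gamma=\frac{\Pi_{j+1}^\perp}{1+g_{j+1}} .
\end{equation}
With a constant $\mu>0$ and the convention $F_L=0$, define
\[
U_j=Q_j\otimes P_j+\mu\,\varepsilon^{j-1}\,\Pi_j^\perp\otimes F_j\ \ge0\qquad(0\le j\le L).
\]

On the side cells of link $j$, the second term of $U_j$ contributes at least $\frac23\mu\varepsilon^{j-1}I$ to $U_j^\Gamma$, by \eqref{perp}. The first term of $U_j^\Gamma$ and the operator $D_j^\Gamma$ have norm $O(\varepsilon^{j-1})$, with an absolute implied constant. We can therefore fix an absolute constant $\mu$ such that
\begin{equation}\label{sidepos}
U_j^\Gamma\ge0\quad\text{and}\quad U_j^\Gamma+D_j^\Gamma\ge0\quad\text{on the side cells of link } j .
\end{equation}
On the path cells, $U_j^\Gamma$ is $Q_j^\Gamma$ tensored with the diagonal part of $P_j$. Hence every $U_j$ is PPT. Finally, put
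\begin{equation}\label{Sj}
S_j=\sum_{i=0}^LU_i^{(i-j)}+\sum_{i=-1}^jD_i^{(j-i)}\quad(-1\le j\le L),\qquad\tilde\rho=S_{-1}.
\end{equation}
The operator $\tilde\rho$ is nonzero and positive semidefinite. The state of Theorem \ref{thm_main} is $\rho=\tilde\rho/\tr\tilde\rho$.

\begin{lemma}\label{lem_primalchain}
The sequence \eqref{Sj} is a chain with increments $D_0,\dots,D_L$, and it is complementary to the dual chain of Lemma \ref{lem_dualchain}.
\end{lemma}
\begin{proof}
By \eqref{Sj}, $S_j-S_{j-1}^\Gamma=D_j\ge0$. The midpoint is
\[
C_j=\sum_{i=0}^LU_i^{(i-j)}+\sum_{i=-1}^{j-1}D_i^{(j-i)}+\tfrac12D_j .
\]
It vanishes on the unused cells. On the side cells of a link $i\not\equiv j$, it is positive semidefinite by \eqref{sidepos}. On the side cells of a link $i\equiv j$, it equals $\mu\varepsilon^{i-1}\Pi_j^\perp\otimes F_i$.

On the path cells, write $C_j$ in the form \eqref{form}. Every contribution to $K'$ is positive semidefinite, by \eqref{Q} and the sentence after \eqref{loss}. By \eqref{Q}, the term $U_i^{(i-j)}$ contributes $P_i$ to $K$ if $i\equiv j$, and nothing otherwise. Using \eqref{loss}, the block of $K$ on $\{|i\rangle,|i+1\rangle\}$, where $i\equiv j$ and $0\le i<L$, is
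\[
\begin{cases}
P_i&\text{if } i>j,\\[2pt]
P_j-\varepsilon^{j-1}\xi_jE_j+\varepsilon^je_je_j^T=\varepsilon^{j-1}f_jf_j^T&\text{if } i=j,\\[2pt]
\varepsilon^{i-1}f_if_i^T+\varepsilon^ie_ie_i^T-\varepsilon^{i+1}\eta_{i+1}E_{i+1}&\text{if } i<j .
\end{cases}
\]
The first two are positive semidefinite, and so is the third by \eqref{e2} and $\varepsilon\le1$. If $j$ is odd, the entry at the single cell $|0\rangle$ is $\varepsilon^{-1}-\eta_0\ge0$. If $L\equiv j$, the entry at the single cell $|L\rangle$ is $\varepsilon^{L-1}\xi_L$ for $j<L$ and $0$ for $j=L$. Hence $C_j\ge0$.

Lemma \ref{lem_dualchain} gives $D_jM_j=0$. For $j<L$, the coefficient of $\Pi_j$ in $C_j$ vanishes on the side cells of link $j$, and it annihilates $\psi_j$ because $f_j^T\psi_j=0$. For $j=L$, it vanishes at $|L\rangle$. So $\tr(C_jW_j)=0$ for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Since $D_L=0$, we have $S_L=S_{L-1}^\Gamma$, so $S_L$ is PPT. Both criteria of Section \ref{sec3} hold, and therefore
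\[
\chi(\tilde\rho)=\chi_L(\tilde\rho)=\tr S_L .
\]
The traces of $U_j$ and $D_j$ are $O(\varepsilon^{j-1})$, so $\tr S_L\le\nu_1$ for an absolute constant $\nu_1$. Also, $\tr D_j\ge2\varepsilon^j$ for $0\le j<L$. For $p\le L-2$, it follows that
\[
\frac{\chi_p(\rho)}{\chi(\rho)}\le\frac{\tr S_p}{\tr S_L}\le1-\frac{\tr D_{p+1}}{\tr S_L}\le1-\frac{2\varepsilon^{p+1}}{\nu_1}.
\]
Since $-\log(1-x)\ge x$, this proves \eqref{main1} with $\nu=\varepsilon\min(1,2/\nu_1)$.

To prove \eqref{main2}, let $(S_j')$ be any optimal chain of length $L$ that starts at $\tilde\rho$, with increments $D_j'$ and midpoints $C_j'$. It is complementary to the dual chain. So, by Lemma \ref{lem_dualchain}, for $j<L$ we have $D_j'=V_j\otimes e_je_j^T$, where $V_j\ge0$ is supported on the range of $\Pi_j$. Complementarity also gives
\begin{equation}\label{rec}
0=\tr(C_j'W_j)=\tr\left(\tilde\rho^{(j+1)}W_j\right)+\sum_{i=0}^{j-1}\tr\left(D_i'W_j^{(j-i)}\right)+\tfrac12\tr(D_j'W_j).
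\end{equation}
The operator $W_j^{(j-i)}$ has the form $\Pi_i\otimes K+\Pi_i^\perp\otimes K'$. Hence the $i$th term of the sum depends on $V_i$ only through $\tr V_i$. The last term equals $\frac12(e_j^T\psi_j)^2\tr V_j=2\tr V_j$. So \eqref{rec} determines $\tr V_0,\dots,\tr V_{L-1}$ one after the other, and they must have the same values as for the chain \eqref{Sj}. In particular, $D_{L-1}'\ne0$.

Suppose that $\kappa_q(\tilde\rho)=\chi(\tilde\rho)$ for some $q\le L-1$. An optimal chain for $\kappa_q$ ends at a PPT operator, so it can be continued to length $L$ with zero increments. The result is an optimal chain with $D_{L-1}'=0$, a contradiction. This proves \eqref{main2}.

Finally, \eqref{main1} shows that the termination level of $\rho$ is at least $L-1=mn-2$. Taking $m=\lfloor d_A/3003\rfloor$ and $n=3\lfloor d_B/1501500\rfloor$ gives the lower bound in \eqref{main3}, which is trivial if either number is zero. The upper bound is Theorem \ref{thm_known}. \hfill$\blacksquare$

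{\it Note}: Take $m=1$ and let $n$ grow. Then \eqref{rate} and \eqref{main1} show that, for $d_A=3003$, the supremum of $\E(\rho)-\log\chi_p(\rho)$ over all $d_B$ and all $\rho$ is $e^{-\Theta(p)}$. So the number of levels needed for accuracy $\delta$ is $\Theta(\log(1/\delta))$.

\section{Extension to Approximation of the Cost}\label{sec5}

The errors in Theorem \ref{thm_main} are small. We now show that the error at a fixed level can also be very large.

\subsection{States from anticommuting matrices}

Let $r\ge6$ and $s=2^{\lfloor r/2\rfloor}$, so that $s\ge r$. Let $\gamma_1,\dots,\gamma_r$ be pairwise anticommuting Hermitian unitary matrices of size $s$ \cite{JW}. On $\mathbb C^r\otimes\mathbb C^s$, put
\[
G=\sum_{i,j}\kb ij\otimes\gamma_i\gamma_j .
\]
Then $G^2=rG$ and $\tr G=rs$, and anticommutation gives $G^\Gamma=2I-G$. So $\Pi=G/r$ is a projector of rank $s$, and $\rho_r=\Pi/s$ is a state with $d=r$.

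\begin{theorem}\label{thm_cl}
Let $\theta=\arcsin(1/\sqrt r)$ and $k=\lfloor\pi/(4\theta)\rfloor-1$. For all $p\ge0$ and $q\ge1$,
\[
\chi_p(\rho_r)=\frac{\sin\big((2\min(p,k)+3)\theta\big)}{\sin\theta}\le2p+3,
\]
\[
\sqrt{r-1}\le\chi(\rho_r)\le\sqrt r,\qquad\kappa_q(\rho_r)\ge\frac{r-2}{2q}.
\]
\end{theorem}
\begin{proof}
Define
\[
Y(\phi)=\sin\phi\,I+\cos\phi\,\frac{G-I}{\sqrt{r-1}}=\sqrt r\cos(\phi-\theta)\,\Pi+\frac{\sin(\phi-\theta)}{\cos\theta}\,\Pi^\perp .
\]
Then $Y(\pi/2)=I$, $Y(\theta)=G/\sqrt r$ and $\tr Y(\phi)=rs\sin\phi$. Moreover,
\begin{equation}\label{Yg}
Y(\phi)^\Gamma=Y(\pi-\phi)=-\sqrt r\cos(\phi+\theta)\,\Pi+\frac{\sin(\phi+\theta)}{\cos\theta}\,\Pi^\perp .
\end{equation}
If $0\le\phi+\theta\le\pi/2$, then \eqref{Yg} gives $|Y(\phi)^\Gamma|=Y(\phi+2\theta)$, and so $Y(\phi)\prec Y(\phi+2\theta)$. Each step is thus a rotation by $2\theta$, as in Grover's algorithm \cite{Grover}.

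Let $p\le k$, so that $(2p+2)\theta\le\pi/2$. For $-1\le j\le p$, put
\[
S_j=\frac{Y((2j+3)\theta)}{s\sqrt r},\qquad Z_j=Y\left(\frac\pi2-2(p-j)\theta\right).
\]
These form a primal chain for $\rho_r$ and a dual chain. Both $\tr S_p$ and $\tr(\rho_rZ_{-1})$ equal $\sqrt r\sin((2p+3)\theta)$. By Lemma \ref{lem_dual}, this is $\chi_p(\rho_r)$.

Since $\pi/2<(2k+4)\theta\le\pi$, \eqref{Yg} shows that $S_k$ is PPT. Hence $\chi_p(\rho_r)=\chi(\rho_r)=\tr S_k$ for all $p\ge k$. The angle $(2k+3)\theta$ is within $\theta$ of $\pi/2$, so $\tr S_k$ lies between $\sqrt r\cos\theta=\sqrt{r-1}$ and $\sqrt r$. The bound $2p+3$ follows from $|\sin t\theta|\le t\sin\theta$ for positive integers $t$.

Now let $S_0,\dots,S_{q-1}$ be any feasible chain for $\kappa_q(\rho_r)$, and put $T=\sum_{j=0}^{q-1}S_j^{(j)}$. Then
\[
T^\Gamma=(S_0^\Gamma+S_1)+(S_2^\Gamma+S_3)+\cdots,\qquad T-S_0=(S_1^\Gamma+S_2)+(S_3^\Gamma+S_4)+\cdots .
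\]
Each bracket is positive semidefinite, and so is the term $S_{q-1}^\Gamma$ if it is left over. Hence $T^\Gamma\ge0$ and $T\ge S_0\ge-\rho_r^\Gamma$. Using $G+G^\Gamma=2I$, we obtain
\[
2q\tr S_{q-1}\ge2\tr T=\tr(TG)+\tr(T^\Gamma G)\ge-\tr(\rho_r^\Gamma G)=r-2 ,
\]
which completes the proof.
\end{proof}

It follows that level $p$ of the lower hierarchy can be within $\delta$ ebits of the cost for all states only if $2p+3\ge2^{-\delta}\sqrt{d-1}$. For the upper hierarchy, the condition is $2q\ge2^{-\delta}(d-2)/\sqrt d$. For constant $\delta$, both require $\Omega(\sqrt d)$ levels.

\subsection{An example: $r=27$}

Here $k=3$. To three decimals, the values $\chi_0,\dots,\chi_3$ of $\rho_{27}$ are $2.852$, $4.281$, $5.076$ and $5.119$, and the last of these is $\chi(\rho_{27})$.

\subsection{The largest gap between the cost and the negativity}

The next proof combines the iterated absolute partial transpose, which is also used in \cite{BKKBW}, with the weighted $2$-norm that defines the collision entropy \cite{Renner}.

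\begin{theorem}\label{thm_ub}
Every state satisfies
\begin{equation}\label{ub}
\E(\rho)\le\tfrac12\big(\log d+\E_N(\rho)\big).
\end{equation}
For every $r\ge6$ and $t\ge1$, the tensor product of $\rho_r$ with a maximally entangled state of Schmidt rank $t$ attains \eqref{ub} to within one ebit.
\end{theorem}
\begin{proof}
By symmetry, assume that $d=d_A$. The maps $V\mapsto(\tr V)I\pm V^T$ are completely positive \cite{WH}, since their Choi matrices are the identity plus or minus the swap. Hence $\pm R^\Gamma\le I\otimes\tr_AR$ for every $R\ge0$. Applying this to the positive and negative parts of $\rho^\Gamma$ gives $\rho\le I\otimes\tr_A|\rho^\Gamma|$.

For $\delta>0$, let $\omega=I\otimes(\tr_A|\rho^\Gamma|+\delta I)$. Define
\[
T_{-1}=\omega^{-1/4}\rho\,\omega^{-1/4},\qquad T_j=|T_{j-1}^\Gamma|,\qquad S_j=\omega^{1/4}T_j\,\omega^{1/4}.
\]
As $\omega$ acts only on $B$, multiplication by its powers commutes with $\Gamma$. So $(S_j)$ is a primal chain for $\rho$. Both $\Gamma$ and the absolute value preserve the Frobenius norm, and $\rho\le\omega$. Hence
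\[
\|T_p\|_2^2=\tr\left(\rho\,\omega^{-1/2}\rho\,\omega^{-1/2}\right)\le1 .
\]
By the Cauchy--Schwarz inequality,
\[
\chi_p(\rho)\le\tr\left(\omega^{1/2}T_p\right)\le\sqrt{\tr\omega}=\sqrt{d\left(\|\rho^\Gamma\|_1+\delta d_B\right)} .
\]
Letting $\delta\to0$ and then $p\to\infty$ proves \eqref{ub}.

The product state has $d=rt$ and $\E_N\le\log(3t)$. By additivity and Theorem \ref{thm_cl}, it has $\E\ge\log(t\sqrt{r-1})$. The two sides of \eqref{ub} therefore differ by at most $\frac12\log(3r/(r-1))\le1$.
\end{proof}

In particular, $\E(\rho)-\log\chi_p(\rho)\le\frac12\log d$ for every state and every $p$. So, for each fixed $p$, the worst-case error of the lower hierarchy over all states with smaller local dimension $d$ is $\frac12\log d-O(1)$.

\section{Discussion}\label{sec6}

We have shown that the hierarchies for the exact PPT entanglement cost terminate at level $\Theta(d_Ad_B)$ in the worst case, so the formula of \cite{MSL} cannot be shortened by more than a constant factor within these hierarchies. This does not exclude a shorter formula of a different kind. The constants in \eqref{main3} are large and have not been optimized, and the bound says nothing in small dimensions. In particular, we do not know whether $\ell(3,d_B)$ is bounded as $d_B$ grows. For approximation to within a constant number of ebits, the number of levels needed is $\Omega(\sqrt d)$ by Theorem \ref{thm_cl} and $O(d)$ by \eqref{rate}, and its exact order remains open.

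\end{document}
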